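# Uniqueness of semiclassical bound states at convex wells of arbitrary degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence, uniqueness and nondegeneracy of multi-bump solutions of $-\varepsilon^2\Delta u+Vu=u^{p-1}$ concentrating at strict extrema near which $V$ is convex or concave. No expansion, order of vanishing or differentiability of $V$ is assumed. Split saddles and flat-bottomed wells are also covered, and the theorem of Cao, Li and Luo is a special case. It follows that every positive, coercive, convex potential has a unique ground state for small $\varepsilon$. For star-shaped potentials of power type we count all positive solutions, with no concentration or energy hypothesis.

## 1. Introduction and results

We study
$$-\varepsilon^2\Delta u+V(x)u=u^{p-1},\qquad u>0,\qquad u\in H^1(\mathbb R^N).\tag{1}$$
Throughout, $N\ge1$, $p>2$, and $p<2N/(N-2)$ if $N\ge3$. The potential $V$ is continuous, possibly unbounded, and $V_0=\inf V>0$. Let $U_\lambda$ be the positive radial $H^1$ solution of $-\Delta U+\lambda U=U^{p-1}$.

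Let $M_1,\dots,M_k$ be disjoint compact sets with $V\equiv\lambda_j$ on $M_j$, and put $U_j=U_{\lambda_j}$. A family or sequence of solutions *concentrates at* $(M_1,\dots,M_k)$ if there are points $z_j=z_j(\varepsilon)$ such that, as $\varepsilon\to0$,
$$\operatorname{dist}(\varepsilon z_j,M_j)\to0,\qquad \Big\|u_\varepsilon(\varepsilon\,\cdot)-\sum_jU_j(\cdot-z_j)\Big\|_{H^1}\to0 .$$
Families concentrating at $k$ points in the sense of [CH, CLL] have this property [CLL, Proposition 2.1].

### Known results

- Cao and Heinz [CH] proved uniqueness at nondegenerate critical points.
- Grossi [Gr] counted single-peak solutions when the derivatives $\partial_iV$ have suitable homogeneous leading parts. He showed that uniqueness can fail at a degenerate point.
- Cao, Li and Luo [CLL] proved uniqueness for $N\ge 3$ and bounded $V\in C^1$ with $V=V(a_j)+b_j|x-a_j|^m+O(|x-a_j|^{m+1})$, where $m>1$, $b_j\ne0$, and $\nabla V$ has the corresponding expansion.
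- Luo, Tian and Zhou [LTZ] treated certain degenerate potentials outside Grossi's class.
- Manifolds of critical points were treated in [LPWY, LPPZ], under nondegeneracy conditions in the normal and tangential directions.

Morse indices were computed in [GSe, LPP]. A recent fractional version, at nondegenerate points, is [DFGX].

To my knowledge, all these results rely on a finite-order expansion of $V$ whose leading terms are nondegenerate in some sense. We show that convexity can replace the expansion altogether.

### New results

We consider two types of *wells*. The first is the new one. The second is modelled on Grossi's class, and is included so that the two types can be mixed.

**Type (C).** On a ball $B_\delta(a)$,
$$V=V(a)+\Phi^+-\Phi^-,$$
where $\Phi^\pm\ge0$ are convex and $\Phi^\pm(a)=0$. For some splitting $\mathbb R^N=E^+\oplus E^-$, the function $\Phi^\pm$ is constant in the directions of $E^\mp$. Either subspace may be trivial. The well is the zero set $M$ of $\Phi=\Phi^++\Phi^-$. We require $M\subset\bar B_r(a)$ for some $r\ge0$ with
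$$16\,r\,\big(\max\nolimits_{\bar B_{4r}(a)}V\big)^{1/2}<\delta\,V_0^{1/2}.\tag{2}$$
This condition is void if $M=\{a\}$. Set $n(M)=1$.

**Type (H).** Here $M=\{a\}$ and $V\in C^1(\bar B_\delta(a))$. In some orthonormal coordinates,
$$\partial_iV(a+x)=h_i(x)+o(|x|^{\alpha_i}),$$
with $h_i$ continuous and positively homogeneous of degree $\alpha_i>0$. The field $h=(h_i)$ vanishes only at $0$, and all zeros of
$$\mathcal L(\xi)=\int h(\xi+y)\,U_{V(a)}^2(y)\,dy$$
are nondegenerate. Let $n(M)$ be their number. It is finite, because $|\xi|^{-\alpha_i}\mathcal L_i(\xi)-h_i(\xi/|\xi|)\int U_{V(a)}^2\to0$ as $|\xi|\to\infty$.

**Theorem A.** *Let $M_1,\dots,M_k$ be wells, each of type (C) or (H), with disjoint balls $B_{\delta_j}(a_j)$. Let $n=\prod_jn(M_j)$. For small $\varepsilon$ there are $n$ distinct nondegenerate solutions $u^1_\varepsilon,\dots,u^n_\varepsilon$ of (1) concentrating at $(M_1,\dots,M_k)$. Every sequence of solutions concentrating there satisfies $u_\varepsilon\in\{u^1_\varepsilon,\dots,u^n_\varepsilon\}$ for small $\varepsilon$.*

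*If all wells have type (C), the solution is unique and has Morse index $k+\sum_j\dim E_j^-$.*

In particular, uniqueness holds at any $k$ strict local extrema near each of which $V$ is convex or concave. Examples of type (C) at $0\in\mathbb R^2$ are
$$1+x_1^2\pm e^{-1/x_2^2},\qquad 1+\max(x_1,x_2,-x_1-2x_2),\qquad 1+x_1^2(1-x_2+2x_2^2)+x_2^4 .$$
The last is a polynomial, but the leading parts $(2x_1,-x_1^2)$ of its gradient vanish on a line.

Theorem A contains the theorem of [CLL]. There $h=mb_j|x|^{m-2}x$, so $\mathcal L=b_j\nabla(|\cdot|^m*U_j^2)$. This convolution is even and has positive definite Hessian, so $0$ is the only zero of $\mathcal L$ and it is nondegenerate. The estimates on the peaks and the remainder in [CLL] follow from Lemma 3(b) and (5) below. Nondegenerate critical points are the case of linear $h$. I do not claim that Theorem A contains [LTZ] or [LPPZ].

A *ground state* is a solution of (1) minimizing $\int(\varepsilon^2|\nabla u|^2+Vu^2)/\|u\|_{L^p}^2$.

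**Corollary B.** *Let $V>0$ be any convex function on $\mathbb R^N$ tending to $+\infty$ at infinity. For small $\varepsilon$ the ground state is unique and nondegenerate.*

The next result removes the concentration hypothesis. Say that $V$ satisfies **(S)** if it is locally Lipschitz and, for some $m\ge1$, $m'\in\mathbb R$, $K\ge1$ and $\omega(t)=t^{m-1}(1+t)^{m'-m}$,
$$x\cdot\nabla V(x)\ge K^{-1}|x|\,\omega(|x|),\qquad|\nabla V(x)|\le K\omega(|x|)\qquad\text{a.e.}$$

**Theorem C.** *Assume (S), and let $\{0\}$ be a well of type (C) or (H). For small $\varepsilon$, problem (1) has exactly $n(\{0\})$ solutions. In particular, if (S) holds and $V$ is convex near $0$, it has exactly one.*

Condition (S) holds for every convex $V$ such that $V-V(0)$ is comparable to $|x|^m$ near $0$ and to $|x|^{m'}$ near infinity. It also allows bounded potentials, when $m'<0$. I do not know whether all positive solutions coincide for every coercive convex $V$.

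**Convexity cannot be weakened to having a single critical point.** On $\mathbb R^2$ take $V=1+(x_1^2-4x_2^2)^2+x_2^4$, which satisfies (S). With $U=U_{V(0)}$ and $s=\int y_1^2U^2/\int U^2$, the field $\mathcal L$ is a positive multiple of
$$\big(\xi_1(\xi_1^2-4\xi_2^2-s),\ \xi_2(17\xi_2^2-4\xi_1^2+47s)\big).$$
Its zeros are $(0,0)$ and $(\pm\sqrt s,0)$, all nondegenerate. So (1) has exactly three solutions for small $\varepsilon$.

### Method and quoted facts

The reduction goes back to [FW]. Counting by degree follows [Gl, CH], and the local Pohozaev identity is as in [CLL].

The new step is Lemma 5. The reduced Hessian is an average of $D^2V$, up to an error controlled by a variance of $\nabla V$. We bound that variance by a small multiple of the averaged Hessian, direction by direction, in the spirit of [BL]. The weight is the square of the exact solution, so no asymptotics for the Hessian are needed.

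Theorem C adapts Pacella's use of half-space eigenvalues for convex nonlinearities [P].

We use the following facts.

- **(F1)** [GNN, K] Every positive $H^1$ solution of $-\Delta U+\lambda U=U^{p-1}$ is a translate of $U_\lambda$. This function is strictly decreasing in $|y|$, and it and its derivatives decay exponentially.
- **(F2)** [K; AM, Ch. 4] The first eigenvalue of $-\Delta f+\lambda f=\mu U_\lambda^{p-2}f$ is $1$, with eigenspace $\mathbb RU_\lambda$. The next is $p-1$, with eigenspace $\operatorname{span}\{\partial_iU_\lambda\}$.
- **(F3)** [L] A nonnegative minimizing sequence for $\int(|\nabla f|^2+\lambda f^2)/\|f\|_{L^p}^2$ with $\|f\|_{L^p}\to\|U_\lambda\|_{L^p}$ converges to $U_\lambda$ in $H^1$ after translations.
- **(F4)** [GS] The equation $-\Delta v=v^{p-1}$ has no positive solution in $\mathbb R^N$.

We also use standard elliptic estimates. In particular, since $p/(p-2)>N/2$,
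$$v\ge0,\quad-\Delta v\le v^{p-1},\quad\|v\|_{L^p(B_1(y))}\le A\quad\Longrightarrow\quad v(y)\le C_A\|v\|_{L^2(B_1(y))}.\tag{3}$$

## 2. Reduction to finite dimensions

Put $W(y)=V(\varepsilon y)$ and $v(y)=u(\varepsilon y)$. Let $\mathcal H$ be the Hilbert space with norm $\|v\|^2=\int(|\nabla v|^2+Wv^2)$, and let
$$I(v)=\tfrac12\|v\|^2-\tfrac1p\int v_+^p .$$
Testing with cutoffs shows that $H^1$ solutions lie in $\mathcal H$. So solutions of (1) correspond to nonzero critical points of $I$. Nondegeneracy and Morse index refer to $I''$. The map $I''$ is uniformly continuous on bounded sets, uniformly in $\varepsilon$.

Set $\hat a_j=a_j/\varepsilon$ and
$$D_j(t)=B_{t\delta_j/\varepsilon}(\hat a_j),\qquad A_j=D_j(\tfrac34)\setminus D_j(\tfrac38),\qquad\tau_j=e^{-\sqrt{V_0}\,\delta_j/(8\varepsilon)} .$$
On $D_j(7/8)$ we have $W\le C$ and $|\nabla W|\le C\varepsilon$. Take $\chi_j\in C_c^\infty(D_j(3/4))$ with $0\le\chi_j\le1$, equal to $1$ on $D_j(1/2)$, and with first and second derivatives $O(\varepsilon)$.

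Fix a radial nonincreasing $\zeta\in C_c^\infty(B_1)$ with $\int\zeta=1$. By (F1),
$$\int\nabla U_j\otimes\nabla\zeta=\kappa_j\,\mathrm{Id},\qquad\kappa_j>0.\tag{4}$$
For $z=(z_1,\dots,z_k)$, let $d(z)=\max_j\operatorname{dist}(\varepsilon z_j,M_j)$, $\zeta_j=\zeta(\cdot-z_j)$ and $U_{j,z}=U_j(\cdot-z_j)$. Define
$$\sigma_z=\sum_j\chi_jU_{j,z},\qquad X_z=\Big\{f\in\mathcal H:\int f\,\nabla\zeta_j=0\text{ for all }j\Big\}.$$
For small $\varepsilon$ and $d(z)$, condition (2) gives $z_j\in D_j(1/8)$, and each $\chi_jU_{j,z}$ lies in $X_z$.

A sequence $(\varepsilon,z)$ is *admissible* if $\varepsilon\to0$ and $d(z)\to0$. Estimates below are proved along arbitrary admissible sequences. They therefore hold uniformly on any family of sets on which $d\to0$.

**Lemma 1.** *There is $c>0$ such that, if $\varepsilon$, $d(z)$ and $\|v-\sigma_z\|$ are small, the operator representing $I''(v)$ on $X_z$ has no spectrum in $(-c,c)$ and has index $k$.*

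*Proof.* Consider a sequence along which the three quantities tend to $0$. Then $v_+^{p-2}-\sum_jU_{j,z}^{p-2}\to0$ in $L^{p/(p-2)}$. On the span of the $k$ functions $\chi_jU_{j,z}$ we have $I''(v)[f,f]=(2-p+o(1))\|f\|^2$. By min–max, it suffices to prove uniform coercivity on
$$\Big\{f\in X_z:\int fU_{j,z}^{p-1}=0\text{ for all }j\Big\}.$$

Suppose such functions $f$ have $\|f\|=1$ and $\limsup I''(v)[f,f]\le0$. Let $f_j$ be weak $H^1$ limits of $f(\cdot+z_j)$ along a subsequence. Then
$$\sum_j\int(|\nabla f_j|^2+\lambda_jf_j^2)\le1\le(p-1)\sum_j\int U_j^{p-2}f_j^2 .$$
Since $\int f_jU_j^{p-1}=0$, (F2) gives $f_j\in\operatorname{span}\{\partial_iU_j\}$. Since $\int f_j\nabla\zeta=0$, (4) gives $f_j=0$. This contradicts the second inequality. ∎

As $\varepsilon,d(z)\to0$ we have $\|I'(\sigma_z)\|\to0$. By Lemma 1 and the contraction principle, $I|_{X_z}$ has exactly one critical point $v_z$ in a ball of fixed small radius about $\sigma_z$, and
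$$\|v_z-\sigma_z\|\le C\|I'(\sigma_z)\|.\tag{5}$$
There are multipliers $c_j(z)\in\mathbb R^N$ such that
$$I'(v_z)f=\sum_jc_j(z)\cdot\int f\,\nabla\zeta_j\qquad(f\in\mathcal H).\tag{6}$$
By the implicit function theorem, $v_z$ and $c_j$ are $C^1$ in $z$. By elliptic regularity, $v_z\in W^{2,q}_{\rm loc}$ for all $q<\infty$.

Let $\mathcal E(z)=I(v_z)$ and $S_j(z)=\int v_zD^2\zeta_j=-\kappa_j\mathrm{Id}+o(1)$. Write $\dot v_e$ for the derivative of $z\mapsto v_z$ in the direction $e=(e_1,\dots,e_k)$. Differentiating the constraints, and then using (6), gives
$$\int\dot v_e\,\nabla\zeta_j=S_je_j,\qquad\nabla_{z_j}\mathcal E=S_jc_j.\tag{7}$$
Thus $\mathcal E\in C^2$, and $v_z$ is a solution exactly when $\nabla\mathcal E(z)=0$.

**Lemma 2.** *Let $z$ be admissible and $\varrho(y)=\min_j|y-z_j|$. Suppose $v\in\mathcal H$ satisfies $\|v-\sum_jU_{j,z}\|_{H^1}\to0$, and $I'(v)f=0$ whenever $f$ vanishes on $\{\varrho\le1\}$. Then*
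$$\int e^{\sqrt{V_0}\,\varrho}\,(|\nabla v|^2+Wv^2)\le C .$$

*Proof.* Let $\theta=\min\{(\varrho-R)_+,1\}\exp(\tfrac12\sqrt{V_0}\min\{\varrho,T\})$. Testing with $\theta^2v$ gives
$$\|\theta v\|^2=\int|\nabla\theta|^2v^2+\int\theta^2v_+^p\le C_R+\Big(\tfrac14+C\|v\|_{L^p(\varrho\ge R)}^{p-2}\Big)\|\theta v\|^2 .$$
For fixed large $R$ the bracket is eventually at most $1/2$. Let $T\to\infty$. ∎

On $A_j$ we have $\varrho\ge\delta_j/(4\varepsilon)$, and on $D_j(3/4)$ we have $\varrho\ge|y-z_j|/4$. For $v=v_z$, Lemma 2 and Sobolev's inequality therefore give
$$\int_{A_j}(|\nabla v|^2+v^2+|v|^p)\le C\tau_j^2,\tag{8}$$
$$(\chi_jv)(z_j+\cdot)\to U_j\quad\text{in }H^1\text{ with any polynomial weight.}\tag{9}$$
Test (6) with $\chi_j^2\partial_iv_z$ and integrate by parts. The right side is $-(S_jc_j)_i$. The left side is $-\frac12\int\chi_j^2v_z^2\partial_iW$ plus terms supported in $A_j$. Hence
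$$\nabla_{z_j}\mathcal E(z)=\tfrac12\int\chi_j^2v_z^2\,\nabla W+O(\tau_j^2).\tag{10}$$

**Every concentrating sequence is eventually of the form $v_z$, with $z$ an admissible critical point of $\mathcal E$.** Indeed, let $v$ concentrate with centres $z_j^0$. The maps $t\mapsto\int v\,\nabla\zeta(\cdot-z_j^0-t)$ converge in $C^1_{\rm loc}$ to $t\mapsto\int U_j\nabla\zeta(\cdot-t)$, which has a nondegenerate zero at $0$ by (4). So $v\in X_z$ for some $z=z^0+o(1)$. Lemma 2 upgrades the $H^1$ convergence to $\|v-\sigma_z\|\to0$. Uniqueness of $v_z$ gives $v=v_z$.

At a well of type (C), put $\Psi(y)=\Phi(\varepsilon y)$. For $e=e^++e^-$ with $e^\pm\in E^\pm$, put $Je=e^+-e^-$. Then $\partial_{Je}W=\partial_e\Psi$ and $|\nabla\Psi|\le C\varepsilon$ on $D_j(7/8)$.

**Lemma 3.** *Let $z$ be admissible and $\xi=z_j-\hat a_j$.*

*(a) At a well of type (C), $\ \nabla_{z_j}\mathcal E\cdot J\xi\ge c\,\Psi(z_j)-C\varepsilon$.*

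*(b) At a well of type (H), if $\xi\to\xi_0$, then $2\varepsilon^{-1-\alpha_i}\partial_{z_{j,i}}\mathcal E\to\mathcal L_i(\xi_0)$. If $|\xi|\to\infty$, then eventually $\nabla_{z_j}\mathcal E\ne0$.*

*Proof.* (a) By convexity, $\nabla\Psi(y)\cdot(y-\hat a_j)\ge\Psi(y)$. So
$$\nabla W(y)\cdot J\xi=\nabla\Psi(y)\cdot\xi\ge\Psi(z_j)-C\varepsilon|y-z_j| .$$
Insert this in (10) and use (9).

(b) We have $\partial_iW(z_j+y)=\varepsilon\,\partial_iV(a_j+\varepsilon(\xi+y))$ and $|\partial_iV(a_j+x)|\le C|x|^{\alpha_i}$. The first claim follows from (9), (10) and dominated convergence.

If $|\xi|\to\infty$, pass to a subsequence with $\xi/|\xi|\to e$. Since $\varepsilon|\xi|\to0$, the same argument gives
$$2\varepsilon^{-1}(\varepsilon|\xi|)^{-\alpha_i}\partial_{z_{j,i}}\mathcal E\to h_i(e)\int U_j^2 .$$
This limit is nonzero for some $i$. ∎

## 3. The Hessian

In this section $z$ is an admissible sequence of critical points of $\mathcal E$, and $v=v_z>0$. For $e,f\in\mathbb R^N$, define a symmetric bilinear form and a Euclidean norm by
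$$H_j(e,f)=-\int\partial_eW\,\partial_f(\chi_j^2v^2),\qquad\nu_j(e)^2=\int\chi_j^2v^2(\partial_eW)^2+\tau_j^2|e|^2 .$$
For $e\in(\mathbb R^N)^k$, put $\nu(e)^2=\sum_j\nu_j(e_j)^2$.

**Lemma 4.** *The form $Q=I''(v)$ has the same nullity as $D^2\mathcal E(z)$, and its index is larger by $k$. Moreover,*
$$\Big|D^2\mathcal E(z)[e,e]-\tfrac12\sum_jH_j(e_j,e_j)\Big|\le C\nu(e)^2 .$$

*Proof.* All $c_j$ vanish at $z$, so differentiating (6) gives
$$Q(\dot v_e,f)=\sum_j\partial_ec_j\cdot\int f\nabla\zeta_j .$$
By (7), $\mathcal H=X_z\oplus\{\dot v_e\}_e$ is a $Q$-orthogonal decomposition, and $Q(\dot v_e,\dot v_e)=D^2\mathcal E[e,e]$. Lemma 1 now gives the first assertion.

Put $w_j=\partial_{e_j}v$ and $T=-\sum_j\chi_jw_j$. Differentiating the equation for $v$ in $D_j(7/8)$ gives
$$Q(\chi_jw_j,f)=-\int\chi_jv\,(\partial_{e_j}W)f+\int w_j\,(2\nabla\chi_j\cdot\nabla f+f\Delta\chi_j).$$
By (8), $|Q(T,f)|\le C\nu(e)\|f\|$. For $f=\chi_jw_j$ the last integral equals $\int w_j^2|\nabla\chi_j|^2$. The $\chi_j$ have disjoint supports, so
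$$Q(T,T)=\sum_j\Big(\tfrac12H_j(e_j,e_j)+O(\tau_j^2|e_j|^2)\Big).$$

Since $\int T\nabla\zeta_j=S_je_j$, the function $\phi=\dot v_e-T$ lies in $X_z$. It satisfies $Q(\phi,\cdot)=-Q(T,\cdot)$ on $X_z$, so $\|\phi\|\le C\nu(e)$ by Lemma 1. Finally,
$$Q(\dot v_e,\dot v_e)=Q(T,\dot v_e)=Q(T,T)+Q(T,\phi)=Q(T,T)+O(\nu(e)^2).\qquad∎$$

Now fix a well of type (C) and drop the index $j$. The distribution $D^2\Psi$ is a measure with values in the positive semidefinite matrices. Set
$$\Gamma(e)=\int\chi^2v^2\,d(\partial_{ee}\Psi)\ge0 .$$
The splitting gives
$$\Gamma(e)=\Gamma(e^+)+\Gamma(e^-),\qquad H(e,e)=\Gamma(e^+)-\Gamma(e^-).\tag{11}$$

**Lemma 5.** *We have $\nu(e)^2\le o(1)\,\Gamma(e)$, uniformly in $e\in\mathbb R^N$.*

*Proof.* By (3), $v$ is uniformly bounded. Hence Harnack's inequality holds, with a uniform constant, on unit balls centred in $D(3/4)$.

*Step 1: $\tau^2|e|^2\le o(1)\Gamma(e)$.* By (2) we can choose $r'>r$ and $\mu>0$ with
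$$\mu^2>\max\nolimits_{\bar B_{4r'}(a)}V,\qquad16r'\mu<\delta\sqrt{V_0}.$$
For fixed large $R$, the function $e^{-\mu|y-z|}-e^{-3\mu r'/\varepsilon}$ is a subsolution of $-\Delta+W$ in $R<|y-z|<3r'/\varepsilon$. The function $v$ is a supersolution there. Also $v\ge c$ on $\bar B_R(z)$, by (9) and Harnack's inequality. The maximum principle gives
$$v\ge c\,e^{-2\mu r'/\varepsilon}\quad\text{on }B_{r'/\varepsilon}(\hat a).$$

The matrix $D^2\Phi(B_{r'}(a))$ is positive definite. Otherwise $\partial_{ee}\Phi=0$ in this ball for some $e\ne0$, so $\Phi$ is affine on the diameter in direction $e$. Being nonnegative and zero at $a$, it vanishes on that diameter. This contradicts $M\subset\bar B_r(a)$.

Therefore $\Gamma(e)\ge c\,\varepsilon^{2-N}e^{-4\mu r'/\varepsilon}|e|^2$. Since $4\mu r'<\delta\sqrt{V_0}/4$, Step 1 follows.

*Step 2: a Poincaré inequality.* For Lipschitz $g$ with compact support in $D(3/4)$,
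$$\|gv\|^2\le C\int v^2|\nabla g|^2+C\Big(\int g\chi v^2\Big)^2.\tag{12}$$
To prove this, test the equation with $g^2v$:
$$\|gv\|^2=\int v^{p-2}(gv)^2+\int v^2|\nabla g|^2.\tag{13}$$
If (12) fails, there are functions $g$ with $\|gv\|=1$ for which both integrals on its right side tend to $0$. By (13) and (9), a weak limit $f$ of $(gv)(z+\cdot)$ satisfies
$$\int(|\nabla f|^2+\lambda f^2)\le1=\int U^{p-2}f^2,\qquad\int fU=0 .$$
By (F2), the first relation makes $f$ a nonzero multiple of $U$. This contradicts the second.

*Step 3: smoothing.* Let $|e|=1$ and $g_0=\partial_e\Psi$. For $0<t\le1$, put $\zeta^t=t^{-N}\zeta(\cdot/t)$ and $g_t=\zeta^t*g_0$. On $D(3/4)$,
$$\nabla g_t(y)=\int\zeta^t(y-x)\,D^2\Psi(dx)\,e,\qquad\partial_tg_t(y)=-\int\zeta^t(y-x)\,\frac{y-x}{t}\cdot D^2\Psi(dx)\,e .$$
For a matrix $P\ge0$ and a vector $|b|\le1$ we have $(b\cdot Pe)^2\le(\operatorname{tr}P)(e\cdot Pe)$. Also $\zeta^t*\Delta\Psi=\sum_i\partial_i\zeta^t*\partial_i\Psi\le C\varepsilon/t$. The Cauchy–Schwarz inequality therefore gives
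$$|\nabla g_t|^2+|\partial_tg_t|^2\le2\,(\zeta^t*\Delta\Psi)(\zeta^t*\partial_{ee}\Psi)\le\frac{C\varepsilon}{t}\,\zeta^t*\partial_{ee}\Psi .$$
Since $\chi=1$ on the unit neighbourhood of $D(3/8)$, Fubini's theorem and Harnack's inequality yield
$$\int_{D(3/8)}v^2\big(|\nabla g_t|^2+|\partial_tg_t|^2\big)\le\frac{C\varepsilon}{t}\,\Gamma(e).$$
As $t^{-1/2}$ is integrable on $(0,1)$, Minkowski's inequality gives
$$\int_{D(3/8)}v^2(g_1-g_0)^2\le C\varepsilon\Gamma(e).$$
On the annulus $A$, the functions $g_0$, $g_1$ and $\nabla g_1$ are bounded. Together with (8), this gives
$$\int\chi^2v^2(g_1-g_0)^2+\int v^2|\nabla(\chi g_1)|^2\le C\varepsilon\Gamma(e)+C\tau^2.\tag{14}$$

*Step 4: conclusion.* We have $g_0=\partial_{Je}W$ and $\nabla\mathcal E=0$, so (10) gives $\int\chi^2v^2g_0=O(\tau^2)$. By (14),
$$\Big(\int\chi^2v^2g_1\Big)^2\le C\varepsilon\Gamma(e)+C\tau^2 .$$
Apply (12) to $g=\chi g_1$ and use (14) again. For all $e\in\mathbb R^N$ we obtain
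$$\int\chi^2v^2(\partial_{Je}W)^2\le C\varepsilon\Gamma(e)+C\tau^2|e|^2 .$$
Replace $e$ by $Je$, note that $\Gamma(Je)=\Gamma(e)$ by (11), and use Step 1. ∎

**Proposition 6.** *For small $\varepsilon$, the forms $D^2\mathcal E(z)$ and $\bigoplus_jH_j$ are nondegenerate and have the same index. At a well of type (C), $H_j$ has index $\dim E_j^-$. At a well of type (H) with $z_j-\hat a_j\to\xi_0$, the determinant of $H_j$ has the sign of $\det D\mathcal L(\xi_0)$.*

*Proof.* We show that all eigenvalues of $H_j$ relative to $\nu_j^2$ tend to infinity in modulus. The error in Lemma 4 is bounded relative to $\nu^2$, so the first assertion will follow.

If $e$ is an eigenvector with eigenvalue $\beta$, then $|H_j(e,f)|\le|\beta|\nu_j(e)\nu_j(f)$ for all $f$. So it suffices to find, for each $e\neq0$, a vector $f\ne0$ with $\nu_j(e)\nu_j(f)\le o(1)H_j(e,f)$, uniformly in $e$.

For type (C), take $f=Je$. By (11), $H_j(e,Je)=\Gamma(e)=\Gamma(Je)$, and Lemma 5 applies. The index is read off from (11).

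For type (H), Lemma 3(b) lets us pass to a subsequence with $z_j-\hat a_j\to\xi_0$ and $\mathcal L(\xi_0)=0$. Put $\Theta=\operatorname{diag}(\varepsilon^{1+\alpha_i})$. We have
$$\partial_l\mathcal L_i(\xi_0)=-\int h_i(\xi_0+y)\,\partial_l(U_j^2)\,dy .$$
So (9) and dominated convergence give
$$H_j(e,f)=\Theta e\cdot\big(D\mathcal L(\xi_0)+o(1)\big)f,\qquad\nu_j(e)\le C|\Theta e| .$$
Take $f=D\mathcal L(\xi_0)^{-1}\Theta e$. Then $H_j(e,f)\ge\frac12|\Theta e|^2$ and $\nu_j(f)=o(|\Theta e|)$. The formula for $H_j$ also gives the sign of its determinant. ∎

## 4. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** For each well we define a bounded open set $\Omega_j$, vector fields $F_j$ and $G_j$, and a sign $s_j$.

For type (C), let
$$\Omega_j=\{y\in D_j(1):\Psi(y)<\sqrt\varepsilon\},\quad F_j=\nabla_{z_j}\mathcal E,\quad G_j=J(z_j-\hat a_j),\quad s_j=(-1)^{\dim E_j^-}.$$
By convexity, $\varepsilon\Omega_j$ shrinks to $M_j$.

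For type (H), fix $\eta>0$ such that the closed $\eta$-balls about the zeros of $\mathcal L$ are disjoint. Choose a zero $\xi_j$ and let
$$\Omega_j=B_\eta(\hat a_j+\xi_j),\quad F_j=2\Theta^{-1}\nabla_{z_j}\mathcal E,\quad G_j=\mathcal L(z_j-\hat a_j),\quad s_j=\operatorname{sign}\det D\mathcal L(\xi_j).$$

This gives $n$ disjoint product sets $\Omega=\prod_j\Omega_j$, and $d\to0$ uniformly on their closures. By Lemma 3, every admissible sequence of critical points eventually lies in their union.

Fix one such $\Omega$. If $z\in\partial\Omega$, then $z_j\in\partial\Omega_j$ for some $j$, and Lemma 3 gives $F_j\cdot G_j>0$ for small $\varepsilon$. The linear homotopy therefore shows
$$\deg(F,\Omega,0)=\deg(G,\Omega,0)=\prod_js_j .$$
By Proposition 6, for small $\varepsilon$ every zero of $F$ in $\Omega$ is nondegenerate, with Jacobian of sign $\prod_js_j$. Hence $\Omega$ contains exactly one critical point of $\mathcal E$.

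We obtain $n$ concentrating solutions $v_z$. They are distinct, because at a well of type (H) we have $v_z(\hat a_j+\cdot)\to U_j(\cdot-\xi_j)$ locally. By Section 2 there are no others. Nondegeneracy and the index formula follow from Lemma 4 and Proposition 6. ∎

**Proof of Corollary B.** The set $M=\{V=V_0\}$ is compact. Take $a\in M$, $E^-=\{0\}$, $r=\operatorname{diam}M$, and $\delta$ so large that (2) holds. Then $M$ is a well of type (C).

Ground states exist because $\mathcal H$ embeds compactly in $L^p$. Let $m_\varepsilon=\inf\|v\|^2/\|v\|_{L^p}^2$, and let $m_0$ be the same infimum with $W$ replaced by $V_0$. Clearly $m_\varepsilon\ge m_0$, and testing with $\sigma_{\hat a}$ shows $m_\varepsilon\to m_0$.

A ground state satisfies $\|v\|^2=\|v\|_{L^p}^p=m_\varepsilon^{p/(p-2)}$. So any sequence of ground states with $\varepsilon\to0$ is minimizing for $m_0$, and $\int(W-V_0)v^2\to0$. By (F3), $v(z+\cdot)\to U_{V_0}$ in $H^1$ for suitable $z$. It follows that $\inf_{B_1(z)}W\to V_0$, so $\operatorname{dist}(\varepsilon z,M)\to0$. Thus ground states concentrate at $M$, and Theorem A applies. ∎

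## 5. Proof of Theorem C

By Theorem A, it suffices to show that every sequence of solutions of (1) with $\varepsilon\to0$ has a subsequence concentrating at $\{0\}$.

**A local bound.** If $v>0$ solves $-\Delta v+Wv=v^{p-1}$ near $\bar B_1(y)$ and $W\ge0$, then
$$v(y)^{p-2}\le C(N,p)\big(1+\sup\nolimits_{B_1(y)}W\big).\tag{15}$$
We recall the blow-up argument (compare [PQS]). Suppose (15) fails along a sequence. Let $y'$ maximize $(1-|\cdot-y|)^2v^{p-2}$ on $\bar B_1(y)$, and put $\mu=v(y')^{p-2}$ and $s=(1-|y'-y|)/2$. Then $v^{p-2}\le4\mu$ on $B_s(y')$, $s^2\mu\to\infty$, and $\sup W/\mu\to0$. So a subsequence of $v(y'+\mu^{-1/2}\,\cdot)/v(y')$ converges to a positive entire solution of $-\Delta v=v^{p-1}$. This contradicts (F4).

**Step 1: a critical half-space.** For $|e|=1$ and $t\ge0$, let
$$\kappa(e,t)=\sup\frac{(p-1)\int u^{p-2}\phi^2}{\int(\varepsilon^2|\nabla\phi|^2+V\phi^2)},$$
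where $\phi\neq0$ has finite energy and vanishes outside $\{x\cdot e>t\}$.

The numerator is weakly continuous because $u^{p-2}\in L^{p/(p-2)}$. Hence the supremum is attained and $\kappa$ is upper semicontinuous. It is lower semicontinuous by density of test functions compactly supported in the half-space. For fixed $\varepsilon$, it tends to $0$ as $t\to\infty$, uniformly in $e$.

Let $\rho$ be the least $t\ge0$ with $\max_e\kappa(e,t)\le1$. If $\rho>0$, then $\kappa(e,\rho)=1$ for some $e$.

By (S), $V(x)$ is comparable to $\Lambda(|x|)$, where $\Lambda(t)=1+\int_0^t\omega$ is increasing and satisfies $\Lambda(2t)\le C\Lambda(t)$. In this section we use the scaling
$$\ell=\varepsilon\Lambda(\rho)^{-1/2},\quad R=\rho/\ell,\quad v(y)=\Lambda(\rho)^{-1/(p-2)}u(\ell y),\quad W(y)=V(\ell y)/\Lambda(\rho),$$
and define $\|\cdot\|$ with this $W$. Then $-\Delta v+Wv=v^{p-1}$, and $W\ge c_0>0$ for $|y|\ge R$.

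**Step 2: decay outside $B_R$.** Let $|y_0|=R+s$ with $s\ge2$, and let $g$ be Lipschitz with support in $\bar B_s(y_0)$. By the choice of $\rho$, we have $(p-1)\int g^2v^p\le\|gv\|^2$. Combined with (13), this gives
$$\|gv\|^2+\int g^2v^p\le C\int v^2|\nabla g|^2.\tag{16}$$

First take $g=\eta^{p/(p-2)}$, where $\eta$ is a cutoff supported in $B_2(y_0)$ and equal to $1$ on $B_1(y_0)$. By Hölder's inequality, the right side of (16) is at most $C(\int g^2v^p)^{2/p}$. Hence $\int_{B_1(y_0)}v^p\le C$ whenever $|y_0|\ge R+2$.

Next, for $s\ge4$, take $g=(e^{-\gamma|y-y_0|}-e^{-\gamma(s-2)})_+$. On its support, $|\nabla g|\le\gamma(g+e^{-\gamma(s-2)})$. For fixed small $\gamma>0$ we can absorb the term $C\gamma^2\int g^2v^2$ in (16), and we get $\|gv\|^2\le Cs^Ne^{-2\gamma s}$. With (3), this gives
$$v(y_0)+\|v\|_{H^1(B_1(y_0))}\le Ce^{-\gamma(|y_0|-R)/2}\qquad(|y_0|\ge R+4).\tag{17}$$

**Step 3: $R$ is bounded.** Suppose $R\to\infty$ along a subsequence. Below, $\beta$ denotes fixed positive exponents. The doubling property of $\Lambda$ and (15) give
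$$W(y)+v(y)\le C(1+|y|/R)^\beta.\tag{18}$$

Choose $e$ with $\kappa(e,\rho)=1$. Put $\Sigma=\{y\cdot e>R\}$ and $L=-\Delta+W-(p-1)v^{p-2}$. A maximizer gives a function $\psi\ge0$ with $L\psi=0$ in $\Sigma$, $\psi=0$ on $\partial\Sigma$, and $\psi\to0$ at infinity. Normalize it by $\max\psi=\psi(y_1)=1$.

By (17), there are constants $s_0$ and $C_1$ such that
$$P:=\{y\in\Sigma:(p-1)v^{p-2}\ge W/2\}\subset\Sigma\cap B_{R+s_0}(0)\subset B_{C_1\sqrt R}(Re).$$
In $\Sigma\setminus P$ we have $-\Delta\psi+\frac{c_0}2\psi\le0$. By comparison,
$$\psi(y)\le\exp\big(-\sqrt{c_0/2}\,(|y-Re|-C_1\sqrt R)\big).\tag{19}$$

Let $y^*$ be the reflection of $y$ in $\partial\Sigma$, and write $f^*(y)=f(y^*)$. Since $t\mapsto t^{p-1}$ is convex,
$$L(v^*-v)\ge(W-W^*)\,v^*\quad\text{in }\Sigma .$$
Both $\psi$ and $v^*-v$ vanish on $\partial\Sigma$. Multiply by $\psi$ and integrate by parts, which (18) and (19) justify. We obtain
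$$\int_\Sigma\psi\,(W-W^*)\,v^*\le0.\tag{20}$$
We now show that this integral is positive.

Put $q=\ell\,\omega(\rho)/\Lambda(\rho)$, $\theta=1/(4K^2)$ and $\mathcal B=B_{\theta R}(Re)$. On $\mathcal B$ we have $|y/|y|-e|\le2\theta$, so (S) gives $\partial_eW\ge cq$. Hence
$$W-W^*\ge cq\,(y\cdot e-R)\quad\text{on }\Sigma\cap\mathcal B .$$

The maximum point $y_1$ lies in $P$, so $v(y_1)\ge c$ and $|y_1-y_1^*|\le2s_0$. By (18) and gradient estimates up to the boundary, $|\nabla\psi|\le C$ on $\Sigma\cap B_1(y_1)$. So there is a fixed $c_1>0$ with $B_{2c_1}(y_1)\subset\Sigma$ and $\psi\ge\frac12$ on $B_{c_1}(y_1)$. By Harnack's inequality, $v^*\ge c$ on $B_{c_1}(y_1)$, and this ball lies in $\mathcal B$ for large $R$. Thus $\Sigma\cap\mathcal B$ contributes at least $cq$ to the integral in (20).

For the rest of $\Sigma$, note that
$$\omega(t)/\omega(\rho)\le(1+t/\rho)^{m-1}(1+t/\rho+\rho)^{|m'-m|},\qquad\rho=\ell R\le R .$$
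Hence $|\nabla W(y)|\le Cq(R+|y|)^\beta$ almost everywhere. By (18) and (19), the contribution of $\Sigma\setminus\mathcal B$ is at most
$$Cq\int_{|y-Re|\ge\theta R}(R+|y|)^\beta e^{-c|y-Re|}\,dy=o(q)$$
in modulus. This contradicts (20).

**Step 4: conclusion.** Since $R$ is bounded, $\rho\le\varepsilon R\to0$ and $\Lambda(\rho)\to1$. So $W\to V(0)$ locally uniformly. By (15), (17) and elliptic estimates, a subsequence of $v$ converges, uniformly and in $H^1$, to a nonnegative solution of $-\Delta U+V(0)U=U^{p-1}$.

The limit is nonzero because $\max v^{p-2}\ge\inf W\ge c$. By the strong maximum principle and (F1), it is a translate of $U_{V(0)}$. Since $\Lambda(\rho)\to1$, the functions $u(\varepsilon\,\cdot)$ have the same $H^1$ limit. Thus the subsequence concentrates at $\{0\}$.

Finally, (S) makes $0$ a strict minimum of $V$. So $\{0\}$ is a well of type (C) whenever $V$ is convex near $0$. ∎
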